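\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Gunob}{\Omega_{\operatorname{unob}}}
\newcommand{\Gemb}{\Omega_{\operatorname{emb}}}
\DeclareMathOperator{\DFuk}{DFuk}
\DeclareMathOperator{\Mcg}{Mod}
\DeclareMathOperator{\hol}{Hol}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

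\title[Lagrangian cobordism groups of surfaces]{A short computation of the Lagrangian cobordism groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rathel-Fournier proved that the unobstructed Lagrangian cobordism group of a closed symplectic surface $\Sigma$ of genus $g\geq 2$ is $H_1(S\Sigma;\Z)\oplus\R$, and that it agrees with the Grothendieck group of the derived Fukaya category. We give a short proof that uses three kinds of cobordisms: a cylinder, a pair of pants and a four-holed sphere. All three are embedded and $\pi_1$-injective. Hence embedded cobordisms already generate all the relations, which answers a question of Rathel-Fournier.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lagrangian cobordism group of a symplectic manifold $M$, which goes back to Arnold \cite{Arnold}, is generated by Lagrangians and has one relation for each cobordism in a chosen class. Biran and Cornea \cite{BC13,BC14} showed that, for suitable classes, these relations also hold in the Grothendieck group of the derived Fukaya category. This gives a morphism $\Theta$ from the cobordism group to $K_0\DFuk(M)$, and they asked when it is bijective. Positive answers were obtained by Haug for the torus \cite{Haug15} and by Bosshard for Liouville surfaces \cite{Bosshard}.

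Let $\Sigma$ be a closed connected symplectic surface of genus $g\geq2$, with unit tangent bundle $S\Sigma$. Abouzaid \cite{Abouzaid} identified $K_0\DFuk(\Sigma)$ with $H_1(S\Sigma;\Z)\oplus\R$. Following work of Perrier \cite{Perrier}, Rathel-Fournier \cite{RF} obtained the same answer for the cobordism group $\Gunob(\Sigma)$. Its generators are the non-contractible oriented simple closed curves. Its relations come from oriented immersed cobordisms that are \emph{quasi-exact}, that is, bound no holomorphic disks or teardrops. Most of the effort in \cite{RF} goes into checking that various iterated surgeries are quasi-exact. The purpose of this paper is to give a proof in which those surgeries are not needed.

\subsection{Main results}

\subsubsection{The unobstructed cobordism group and $K$-theory}

Fix a primitive $\lambda$ of the pullback of the symplectic form to $S\Sigma$. For a curve $\alpha$ with tangent lift $\widetilde\alpha$ in $S\Sigma$, put
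\[
\Phi(\alpha)=\Big([\widetilde\alpha],\ \int_{\widetilde\alpha}\lambda\Big)\in H_1(S\Sigma;\Z)\oplus\R .
\]
We reprove the following two statements, which are Theorem B and Corollary C of \cite{RF}.

\begin{maintheorem}\label{thm:unob}
The assignment $\Phi$ induces an isomorphism $\Gunob(\Sigma)\to H_1(S\Sigma;\Z)\oplus\R$.
\end{maintheorem}

\begin{maincor}\label{cor:K}
Sending each curve to its class in $K$-theory gives a well-defined isomorphism $\Theta:\Gunob(\Sigma)\to K_0\DFuk(\Sigma)$.
\end{maincor}

\subsubsection{The embedded cobordism group}

A connected cobordism $V$ is \emph{incompressible} if $\pi_1(V)\to\pi_1(\C\times\Sigma)$ is injective. Let $\Gemb(\Sigma)$ be the group with the same generators as $\Gunob(\Sigma)$, and with relations given by oriented, embedded, incompressible cobordisms. Such cobordisms are quasi-exact (Lemma \ref{lem:quasiexact}), so Theorem \ref{thm:unob} is a special case of the next result.

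\begin{maintheorem}\label{thm:emb}
Let $\Cob$ be any class of oriented immersed Lagrangian cobordisms that contains the embedded incompressible ones, and let $\Omega_{\Cob}(\Sigma)$ be the associated cobordism group. Then $\Phi$ induces an isomorphism $\Omega_{\Cob}(\Sigma)\to H_1(S\Sigma;\Z)\oplus\R$.
\end{maintheorem}

In particular $\Gemb(\Sigma)\cong\Gunob(\Sigma)\cong K_0\DFuk(\Sigma)$. Whether embedded cobordisms could suffice was left as a question in \cite[Section 1.1.4]{RF}.

\begin{remark}
The proof of Theorems \ref{thm:unob} and \ref{thm:emb} involves no Floer theory and takes no result from \cite{Abouzaid,Perrier,RF}. Besides basic surface topology, it uses Lickorish's generators of the mapping class group and the connectivity of a graph of curves. Corollary \ref{cor:K} also uses Abouzaid's computation of $K_0\DFuk(\Sigma)$. The cone decomposition theorem \cite[Theorem A]{RF}, by which $\Theta$ is constructed there, is neither used nor reproved.
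\end{remark}

\subsection{Outline of the proof}

There are three steps.

First, we eliminate separating curves. Such a curve $\sigma$ meets a suitable non-separating curve $\tau$ twice, with opposite signs. Resolving one crossing gives a figure eight. The same figure eight arises from two curves $\gamma,\delta$ that meet twice with \emph{equal} signs. When the two surgery traces are glued, this difference of signs allows the double points to be pushed apart. The result is an embedded cobordism giving $[\sigma]+[\tau]=[\gamma]+[\delta]$.

Second, we compare isotopic non-separating curves. If $\alpha$ and $\beta$ meet once, then $[\alpha\#\beta]=[\alpha]+[\beta]$. A symplectic flow can move $\alpha$ and $\beta$ by independent amounts of flux. Applying such flows to this one relation produces the summand $\R$.

Third, we compute the quotient by $\R$. The Lickorish curves meet pairwise at most once, so the same relation shows that their span is invariant under the mapping class group. It is therefore the whole quotient. The torsion is then read off from a pants decomposition.

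\subsection{Relation to previous work}

The invariant $\Phi$, the use of Lickorish's generators, and the role of pairs of pants in producing the torsion are due to Abouzaid \cite{Abouzaid}. They were carried over to cobordisms in \cite{Perrier,RF}. Presenting one immersed curve by surgeries in two ways is a device from \cite[Lemma 7.6]{Abouzaid}. Ruling out disks by incompressibility, and proving incompressibility with the Hopf property of free groups, are ideas from \cite[Sections 4 and 5.3]{RF}.

The trace of a surgery is constructed in \cite[Lemma 6.1.1]{BC13}. Our formula for it is a variant of the handles made of two graphs $\pm dF$ in \cite{DR,Haug20}. The perturbation in Section \ref{sec:separating} resembles those of \cite{Pictionary} and \cite[Section 4.4]{RF}, which leave transverse double points where ours leaves none. Proposition \ref{prop:G} is close in spirit to the work of Humphries and Johnson \cite{HJ} on twist-linear functions of curves, which we do not use.

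What is new is the embedded four-holed sphere, and the observation that the rest of the computation needs only curves meeting once. In \cite{RF}, the Dehn twist formula for arbitrary pairs of curves, the pair of pants relation and the comparison of isotopic curves each require their own chains of surgeries. Those in turn require criteria for teardrops and a theorem on concatenation along immersed ends. None of this is needed here.

\subsection{Organization of the paper}

Sections \ref{sec:prelim} and \ref{sec:incompressible} set up the cobordisms and a test for incompressibility. Section \ref{sec:separating} treats separating curves, and Section \ref{sec:invariants} shows that $\Phi$ is a cobordism invariant. Sections \ref{sec:isotopy} and \ref{sec:mcg} contain the second and third steps above. The main results are deduced in Section \ref{sec:computation}.

\section{Preliminaries}\label{sec:prelim}

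\subsection{Conventions}

We write $\omega$ for the symplectic form of $\Sigma$ and give $\C\times\Sigma$ the form $dx\wedge dy+\omega$, where $z=x+iy$. The graph of a function $f:\R\to\R$ is denoted by $\Gamma_f\subset\C$. Homology has integer coefficients unless stated otherwise.

Curves are smooth, closed and oriented. They are embedded unless we call them immersed. The reverse of $\alpha$ is $\overline\alpha$. An intersection point is \emph{positive for $(\alpha,\beta)$} if $\omega(\dot\alpha,\dot\beta)>0$ there. Two curves \emph{meet once} if they have a single common point and are transverse at it.

\subsection{Lagrangian cobordisms}

A \emph{cobordism} is a Lagrangian immersion of a compact oriented surface $V$ in $[a,b]\times\R\times\Sigma$, with $\partial V$ lying over $x\in\{a,b\}$, which near each boundary circle is the product of a horizontal segment and a non-contractible curve. Segments on the same side have different heights. These curves, with the boundary orientation, are the \emph{ends} of $V$. When convenient we prolong the segments to rays.

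For a class $\Cob$ of cobordisms, $\Omega_{\Cob}(\Sigma)$ is the free abelian group on non-contractible curves modulo the relations
\[
[\alpha_1]+\dots+[\alpha_r]=0,
\]
where $\alpha_1,\dots,\alpha_r$ are the ends of a member of $\Cob$ having all its ends on the right.

Ends can be prolonged along disjoint arcs in $\C$, and the strip can be normalized by an area-preserving affine map. So left ends can be moved to the right, and all ends placed at prescribed heights, without affecting embeddedness or incompressibility. In $\Gemb(\Sigma)$ we may therefore use cobordisms with ends on both sides.

The group $\Gunob(\Sigma)$ corresponds to the \emph{quasi-exact} cobordisms \cite[Section 3.2]{RF}. These have only transverse double points, and for some admissible almost complex structure $J$ they bound no non-constant $J$-holomorphic disk and no $J$-holomorphic teardrop. A teardrop is a disk whose boundary changes branch exactly once, at a double point. We only need to know that split structures $i\oplus j$, with $j$ compatible with $\omega$, are admissible.

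In \cite{RF}, cobordisms also carry a spin structure that is bounding on each end. One always exists: cap off the ends by disks and restrict a spin structure of the closed surface. We omit it from now on.

\subsection{Suspensions}\label{sub:suspension}

An isotopy of curves $\alpha_t:S^1\to\Sigma$, $t\in[0,1]$, is \emph{exact} if
\[
\int_{S^1}\omega(\partial_t\alpha_t,\partial_\theta\alpha_t)\,d\theta=0\qquad\text{for all }t.
\]
Reparametrize it to be stationary near $t=0,1$, and write the integrand as $\partial_\theta H_t$ with $H_t(0)=0$. Then $(t,\theta)\mapsto(t-iH_t(\theta),\alpha_t(\theta))$ is an embedded Lagrangian cylinder with ends $\alpha_1$ and $\overline{\alpha_0}$.

\subsection{Surgery}

Let $\alpha,\beta$ be transverse curves and let $s$ be a positive intersection point for $(\alpha,\beta)$. The \emph{surgery} $\alpha\#_s\beta$ is the immersed curve obtained by resolving the crossing at $s$ compatibly with the orientations. On the complementary regions, the effect is to join two opposite quadrants at $s$.

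\begin{lemma}\label{lem:trace}
One can choose a small closed square $R$ around $s$, a surgery $\alpha\#_s\beta$ performed inside $R$, a smooth function $h\geq0$, and an oriented immersed Lagrangian pair of pants $S(\alpha,\beta;s)\to\C\times\Sigma$, with the following properties.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The zero set of $h$ is $(-\infty,1]$, and $h=1$ on $[2,\infty)$.
\item For $x\leq1$, the surface is $\R\times(\alpha\#_s\beta)$.
\item For large $x$, and also over $\Sigma\setminus R$, it is $(\Gamma_h\times\alpha)\cup(\Gamma_{-h}\times\beta)$.
\item It has no double points over $R$.
\end{enumerate}
The products in \textup{(ii)} and \textup{(iii)} carry the product orientation.
\end{lemma}

\begin{proof}
Take Darboux coordinates $(u,v)$ centered at $s$ in which $\alpha=\{v=u\}$ and $\beta=\{v=-u\}$, both oriented by increasing $v$. Let $\eps>0$ be so small that the chart contains $R=\{|u|,|v|\leq2\eps\}$. Choose $h$ as in (i), and let $c$ be its primitive with $c(1)=-\eps^2$. Choose a smooth odd function $k:\R\to[-1,1]$ with $k'(0)>0$, with $k>0$ on $(0,\infty)$, and with $k=1$ on $[\eps,\infty)$. Define
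\[
Q=\{(x,u,t)\in\R^3: t^2=\tfrac12u^2+c(x)\},\qquad
F(x,u,t)=\big(x,\ k(t)h(x),\ u,\ k(t)u\big),
\]
where the target of $F$ has coordinates $(x,y,u,v)$.

The vector $(h(x),u)$ does not vanish on $Q$, because $h(x)=0$ forces $c(x)<0$. Hence $Q$ is a smooth surface. The map $F$ is injective on $Q$, since $(x,u)$ determines $t^2$ and then $(y,v)$ determines the sign of $t$. It is an immersion: where $t\neq0$ the functions $x,u$ are coordinates on $Q$, and where $t=0$ we have $\partial_t(y,v)=k'(0)(h(x),u)\neq0$. It is Lagrangian because
\[
F^*(y\,dx+v\,du)=k(t)\big(h(x)\,dx+u\,du\big)=2t\,k(t)\,dt
\]
is closed on $Q$.

If $|u|\geq2\eps$ or $c(x)\geq\eps^2$, then $|t|\geq\eps$ and $k(t)=\pm1$. There the sheets $t>0$ and $t<0$ of $F(Q)$ are $\Gamma_h\times\alpha$ and $\Gamma_{-h}\times\beta$. We may thus replace the part of these two cylinders lying over $R$ by $F(Q\cap\{|u|\leq2\eps\})$. This defines $S(\alpha,\beta;s)$ and gives (iii) and (iv).

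The form $t^{-1}dx\wedge du$ extends to an area form on $Q$, and it induces the product orientation on both cylinders. For $x\leq1$, the surface $F(Q)$ is the product of the real axis with two arcs, lying in $u>0$ and $u<0$, which form the oriented resolution. This is (ii). Finally, the function $x$ has a single critical point on $S(\alpha,\beta;s)$, a saddle, so the surface is a pair of pants.
\end{proof}

By (iii) and (iv), the double points of $S(\alpha,\beta;s)$ form one ray $(-\infty,1]\times\{q\}$ for each $q\in\alpha\cap\beta$ other than $s$. If two curves meet once, the trace is therefore embedded. In that case we write $\alpha\#\beta$ for their surgery, formed in the order that makes the intersection positive.

\section{Incompressible cobordisms}\label{sec:incompressible}

This section explains why our cobordisms are unobstructed and records the basic relations in $\Gemb(\Sigma)$.

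\begin{lemma}\label{lem:quasiexact}
An embedded incompressible cobordism $V$ is quasi-exact.
\end{lemma}

\begin{proof}
Without double points there are no teardrops. The boundary of a disk on $V$ is contractible in $V$, so the disk can be closed up to a sphere of the same area. This area is zero, as $\pi_2(\C\times\Sigma)=0$. A holomorphic disk on $V$ is thus constant, for any compatible $J$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $V$ be a connected surface whose fundamental group is free of rank $r\leq3$. Suppose that a map $V\to\Sigma$ lifts to a covering space $\widehat\Sigma$, and that the lift is injective on $H_1$. Then $\pi_1(V)\to\pi_1(\Sigma)$ is injective.
\end{lemma}

\begin{proof}
Let $\Pi$ be the image of $\pi_1(V)$. The injection $H_1(V)\to H_1(\widehat\Sigma)$ factors through the surjection $H_1(V)\to\Pi^{\mathrm{ab}}$, so $\Pi^{\mathrm{ab}}\cong\Z^r$. Every finite cover of $\Sigma$ has first Betti number at least $4$. Hence $\Pi$ has infinite index. It is then the fundamental group of a non-compact surface, and so is free, necessarily of rank $r$. A surjection between free groups of the same finite rank is injective \cite[Proposition I.3.5]{LS}.
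\end{proof}

\begin{lemma}\label{lem:basic}
The following relations hold in $\Gemb(\Sigma)$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $[\overline\alpha]=-[\alpha]$.
\item $[\alpha_0]=[\alpha_1]$ if $\alpha_0$ and $\alpha_1$ are joined by an exact isotopy.
\item $[\alpha\#\beta]=[\alpha]+[\beta]$ if $\alpha$ and $\beta$ meet once.
\end{enumerate}
\end{lemma}

\begin{proof}
Suspensions are incompressible because $\pi_1(\Sigma)$ is torsion-free. The constant isotopy gives (i), and (ii) follows. In (iii), the classes of $\alpha$ and $\beta$ form a basis of $H_1$ of the trace. They are independent in $H_1(\Sigma)$, since $\alpha\cdot\beta=\pm1$. Apply Lemma \ref{lem:criterion} with $\widehat\Sigma=\Sigma$.
\end{proof}

\section{A cobordism with one separating end}\label{sec:separating}

The goal of this section is the following statement.

\begin{proposition}\label{prop:separating}
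For every non-contractible separating curve $\sigma$, there are non-separating curves $\tau,\gamma,\delta$ such that $[\sigma]+[\tau]=[\gamma]+[\delta]$ in $\Gemb(\Sigma)$. In particular, non-separating curves generate $\Gemb(\Sigma)$.
\end{proposition}

\subsection{Figure eights}

By a \emph{figure eight} we mean an immersed curve which has exactly one self-intersection, a transverse double point, and whose complement is connected. Its two \emph{branches} $A,B$ at the double point are labelled so that the crossing is positive for $(A,B)$. The double point divides the curve into two loops, called the \emph{lobes}.

\begin{lemma}\label{lem:eight}
For any two figure eights $\mu_0,\mu_1$, some symplectomorphism of $\Sigma$ carries $\mu_0$ to $\mu_1$, respecting their orientations.
\end{lemma}

\begin{proof}
In any figure eight, one lobe leaves along $A$ and returns along $B$, and the other leaves along $B$ and returns along $A$. This determines a regular neighborhood, with the oriented curve inside it, up to orientation-preserving diffeomorphism. The neighborhood is a pair of pants. Its complement is connected, with three boundary circles and Euler characteristic $\chi(\Sigma)+1$. By the classification of surfaces, some orientation-preserving diffeomorphism $\phi$ of $\Sigma$ carries $\mu_0$ to $\mu_1$.

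We correct $\phi$ by Moser's method. Write $\phi^*\omega-\omega=d\eta$. The lobes of $\mu_0$ are independent in $H_1(\Sigma;\R)$, because $\Sigma\setminus\mu_0$ is connected. After adding a closed form to $\eta$, we may therefore assume that its integral over each lobe is zero. Then $\mu_0^*\eta$ is the differential of a function on $S^1$ that takes the same value at the two preimages of the double point. Such a function is the pullback of a smooth function on $\Sigma$. Subtracting the differential of the latter, we arrange that $\mu_0^*\eta=0$.

Define $X_t$ by $\iota_{X_t}(\omega+t\,d\eta)=-\eta$. Since $\eta(\dot\mu_0)=0$, this vector field is tangent to $\mu_0$ along every branch. Its time-one map $\psi$ thus preserves $\mu_0$, and it satisfies $\psi^*\phi^*\omega=\omega$. The required map is $\phi\circ\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:separating}}

\subsubsection*{Step 1: two surgeries with the same result}

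The curve $\sigma$ cuts $\Sigma$ into two \emph{sides}, each of positive genus. In each side choose a properly embedded arc with connected complement, so that the two arcs join up to a curve $\tau$ transverse to $\sigma$. Then $\tau$ is non-separating. It meets $\sigma$ in a point $s$ that is positive for $(\sigma,\tau)$ and a point $q$ that is negative. The complement of $\sigma\cup\tau$ has two components, one in each side, and the surgery at $s$ joins them. Hence $\mu=\sigma\#_s\tau$ is a figure eight with double point $q$.

Next, the closed geodesics of slopes $1$ and $-1$ in $\R^2/\Z^2$ cross twice with the same sign, and cut the torus into two squares. Join one square to the other by $g-1$ tubes. This yields curves $\gamma,\delta$ in a surface of genus $g$, which we identify with $\Sigma$. They meet in two points, which we may take to be positive for $(\gamma,\delta)$, and $\gamma\cup\delta$ has connected complement. So they are non-separating, and their surgery at one of the two points, say $s'$, is a figure eight.

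Move $\gamma$, $\delta$ and their surgery trace by a symplectomorphism from Lemma \ref{lem:eight}. We then have
\[
\gamma\#_{s'}\delta=\mu=\sigma\#_s\tau .
\]
The point $q$ is positive for $(\gamma,\delta)$ and for $(\tau,\sigma)$. The branches of $\mu$ near $q$ therefore satisfy
\begin{equation}\label{eq:branches}
A\subset\gamma\cap\tau,\qquad B\subset\delta\cap\sigma .
\end{equation}

\subsubsection*{Step 2: an embedded cobordism}

Take the parts $x\geq0$ of $S(\gamma,\delta;s')$ and of $S(\sigma,\tau;s)$. Apply $z\mapsto-z$ to the second one and reverse its orientation. Both pieces agree with $\R\times\mu$ where $|x|\leq1$, so they glue to an oriented immersed Lagrangian four-holed sphere $V$ with ends $\gamma,\delta,\overline\sigma,\overline\tau$. Its double points form the segment $[-1,1]\times\{q\}$.

Let $U$ be a small neighborhood of $q$ that misses both surgery squares. By Lemma \ref{lem:trace}(iii), $\gamma$ lies above $\delta$ in the first trace and $\sigma$ lies above $\tau$ in the second. The rotation puts $\tau$ above $\sigma$. By \eqref{eq:branches}, the branch $A$ is now the upper one \emph{on both sides}. That is, the part of $V$ over $U$ is
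\[
(\Gamma_f\times A)\cup(\Gamma_{-f}\times B),
\]
where $f\geq0$ vanishes exactly on $[-1,1]$.

Choose Darboux coordinates on $U$ with $A=\{v=0\}$ and $B=\{u=0\}$. Let $H(x,u)$ be a compactly supported function on $(-2,2)\times A$ with $\partial_xH(x,0)>0$ for $|x|\leq1$. For small $\nu>0$, replace the sheet $\Gamma_f\times A$ by the Lagrangian graph
\[
y=f(x)+\nu\,\partial_xH(x,u),\qquad v=\nu\,\partial_uH(x,u).
\]
A point of this graph on the other sheet would satisfy $2f(x)+\nu\,\partial_xH(x,0)=0$. But the left side is positive for all $x$ once $\nu$ is small. The perturbed cobordism, still called $V$, is embedded and has the same ends.

\subsubsection*{Step 3: incompressibility}

The group $\pi_1(V)$ is free of rank $3$, and $\gamma,\delta,\sigma$ give a basis of $H_1(V)$. Let $w\in H^1(\Sigma;\Z/2)$ be the mod $2$ intersection number with $\gamma$, and let $\widehat\Sigma$ be the associated double cover. The class $w$ vanishes on $\gamma$, $\delta$ and $\sigma$. Hence $V\to\Sigma$ lifts to $\widehat\Sigma$, taking these ends to curves $\widehat\gamma,\widehat\delta,\widehat\sigma$.

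We claim that $\widehat\sigma$ is non-separating. Each lobe of $\mu$ is homotopic to a loop formed by an arc of $\gamma$ and an arc of $\delta$, both with endpoints $s'$ and $q$. The two crossings have the same sign, so a parallel copy of $\gamma$ meets each of the two arcs of $\delta$ exactly once. Thus $w=1$ on both lobes. Each lobe is also homotopic to a loop formed by an arc of $\sigma$ and an arc of $\tau$, and the two lobes use different arcs of $\tau$. So each side of $\sigma$ contains a loop on which $w=1$, and therefore has connected preimage in $\widehat\Sigma$. These two preimages are joined along both lifts of $\sigma$, which proves the claim.

Thus $[\widehat\sigma]$ has infinite order in $H_1(\widehat\Sigma)$, and it projects to zero in $H_1(\Sigma)$. The projections of $[\widehat\gamma]$ and $[\widehat\delta]$ are independent, as $\gamma\cdot\delta=2$. The three classes are therefore independent, and $V$ is incompressible by Lemma \ref{lem:criterion}. Together with Lemma \ref{lem:basic}(i), this gives $[\sigma]+[\tau]=[\gamma]+[\delta]$. \qed

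\section{Cobordism invariants}\label{sec:invariants}

We now check that $\Phi$ respects all cobordism relations. Let $p:S\Sigma\to\Sigma$ be the projection, and let $\zeta\in H_1(S\Sigma)$ be the class of a fiber. By the Gysin sequence, $p^*\omega$ has a primitive $\lambda$, and there is an exact sequence
\begin{equation}\label{eq:gysin}
0\longrightarrow\Z/(2g-2)\longrightarrow H_1(S\Sigma)\xrightarrow{\ p_*\ }H_1(\Sigma)\longrightarrow0
\end{equation}
whose first term is generated by $\zeta$. By the Poincar\'e--Hopf theorem, the tangent lifts of the boundary curves of a pair of pants $P\subset\Sigma$ have total class $\chi(P)\zeta=-\zeta$.

The \emph{holonomy} of a curve is $\hol(\alpha)=\int_{\widetilde\alpha}\lambda$. Along an isotopy, Stokes' theorem gives
\begin{equation}\label{eq:variation}
\frac{d}{dt}\hol(\alpha_t)=\int_{S^1}\omega(\partial_t\alpha_t,\partial_\theta\alpha_t)\,d\theta .
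\end{equation}

\begin{proposition}\label{prop:invariance}
For every class $\Cob$ of oriented immersed cobordisms, $\Phi$ descends to a morphism $\Omega_{\Cob}(\Sigma)\to H_1(S\Sigma)\oplus\R$.
\end{proposition}

\begin{proof}
Let $V$ be a cobordism with ends $\alpha_1,\dots,\alpha_r$, all on the right. Give $T\Sigma$ a compatible complex structure. Let $(z_1,w_1),(z_2,w_2)\in\C\oplus T\Sigma$ be an oriented basis of a tangent plane of $V$. Lagrangian planes are totally real, so the determinant $z_1w_2-z_2w_1\in T\Sigma$ is non-zero. Its direction does not depend on the oriented basis. This defines a lift $D:V\to S\Sigma$ of the projection $V\to\Sigma$.

On the end $\alpha_j$, the basis $(1,0),(0,\dot\alpha_j)$ shows that $D=\widetilde\alpha_j$. Hence $\sum_j[\widetilde\alpha_j]=0$. Since $V$ is Lagrangian, we also have
\[
\sum_j\hol(\alpha_j)=\int_VD^*d\lambda=\int_V\omega=-\int_Vdx\wedge dy=\int_{\partial V}y\,dx .
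\]
The last integral vanishes because $x$ is constant on $\partial V$.
\end{proof}

\section{Isotopic curves}\label{sec:isotopy}

This section identifies the summand $\R$ of $\Gemb(\Sigma)$.

\begin{proposition}\label{prop:real}
There is a group morphism $\rho:\R\to\Gemb(\Sigma)$ such that
\[
[\alpha']-[\alpha]=\rho\big(\hol(\alpha')-\hol(\alpha)\big)
\]
whenever $\alpha$ and $\alpha'$ are isotopic non-separating curves. It satisfies $\Phi(\rho(t))=(0,t)$.
\end{proposition}

We use the following classical fact \cite[Lemma 4.5]{FM}: any two isotopy classes of unoriented non-separating curves are joined by a finite chain in which consecutive classes have representatives meeting once.

\begin{proof}
For a closed $1$-form $\xi$ on $\Sigma$, let $\psi_\xi$ be the time-one map of the vector field $X$ with $\iota_X\omega=\xi$. It is a symplectomorphism, and by \eqref{eq:variation}
\[
\hol(\psi_\xi\alpha)=\hol(\alpha)+\int_\alpha\xi .
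\]
A non-separating curve is non-zero in $H_1(\Sigma;\R)$, so its isotopy class contains curves of every holonomy.

Suppose first that $\alpha_t$ is an isotopy of non-separating curves with $\hol(\alpha_1)=\hol(\alpha_0)$. Choose $\xi$ with $\int_{\alpha_0}\xi=1$, and put $m(t)=\hol(\alpha_0)-\hol(\alpha_t)$. The isotopy $\psi_{m(t)\xi}\,\alpha_t$ also runs from $\alpha_0$ to $\alpha_1$, and it has constant holonomy. It is exact by \eqref{eq:variation}, so $[\alpha_0]=[\alpha_1]$.

For non-separating $\alpha$ and $t\in\R$, we can therefore define $\rho_\alpha(t)=[\alpha']-[\alpha]$, where $\alpha'$ is any curve isotopic to $\alpha$ with holonomy $\hol(\alpha)+t$. Note that $\rho_\alpha(0)=0$.

Let $\alpha$ and $\beta$ meet once. Given $r,t\in\R$, choose $\xi$ with periods $r$ on $\alpha$ and $t$ on $\beta$. Its period on $\alpha\#\beta$ is $r+t$. The map $\mathrm{id}\times\psi_\xi$ preserves the class of embedded incompressible cobordisms. We may thus apply $\psi_\xi$ to the relation $[\alpha\#\beta]=[\alpha]+[\beta]$. Subtracting the original relation gives
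\[
\rho_{\alpha\#\beta}(r+t)=\rho_\alpha(r)+\rho_\beta(t).
\]
Taking $t=0$, and then $r=0$, shows that $\rho_\alpha=\rho_{\alpha\#\beta}=\rho_\beta$. The same identity then says that this function is additive.

Every non-separating curve meets some curve once, so every $\rho_\alpha$ is additive. If $\alpha'$ is isotopic to $\alpha$, with holonomy $\hol(\alpha)+r$, then
\[
\rho_{\alpha'}(t)=\rho_\alpha(r+t)-\rho_\alpha(r)=\rho_\alpha(t).
\]
So $\rho_\alpha$ depends only on the isotopy class of $\alpha$. It is also the same for two curves meeting once, whatever their orientations. By the fact recalled above, all the $\rho_\alpha$ are equal to one morphism $\rho$. Finally, $\Phi(\rho(t))=(0,t)$ because isotopic curves have homotopic tangent lifts.
\end{proof}

\section{The mapping class group}\label{sec:mcg}

What remains is a question in surface topology. Let $G$ be the abelian group generated by the isotopy classes of non-separating curves, subject to
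\[
\overline\alpha=-\alpha,\qquad\qquad \alpha\#\beta=\alpha+\beta\quad\text{if $\alpha$ and $\beta$ meet once.}
\]
The mapping class group $\Mcg(\Sigma)$ permutes these relations, so it acts on $G$. By Lemma \ref{lem:basic} and Proposition \ref{prop:invariance}, the rule $\alpha\mapsto[\widetilde\alpha]$ defines a morphism $\varphi:G\to H_1(S\Sigma)$.

\begin{proposition}\label{prop:G}
The morphism $\varphi$ is an isomorphism.
\end{proposition}

We use Lickorish's theorem \cite{Lickorish}, see also \cite[Theorem 4.13]{FM}. It says that $\Mcg(\Sigma)$ is generated by the Dehn twists about a standard system of non-separating curves
\[
\alpha_1,\dots,\alpha_g,\qquad\beta_1,\dots,\beta_g,\qquad\gamma_1,\dots,\gamma_{g-1}.
\]
Any two of these curves are disjoint or meet once. The $\alpha_i$ and $\beta_i$ form a basis of $H_1(\Sigma)$. For each $i<g$, the curves $\alpha_i,\gamma_i,\alpha_{i+1}$ bound a pair of pants with connected complement.

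\begin{proof}
Choose the direction of Dehn twists so that $T_\alpha\beta$ is isotopic to $\alpha\#\beta$ when the curves meet once and $\alpha\cdot\beta=1$. As $T_{\overline\alpha}=T_\alpha$ and $T_\alpha\alpha=\alpha$, the relations of $G$ give
\begin{equation}\label{eq:twist}
T_\alpha^{\pm1}\beta=\beta\pm(\alpha\cdot\beta)\,\alpha
\end{equation}
whenever $\alpha$ and $\beta$ are equal, are disjoint, or meet once. In particular this holds for any two Lickorish curves. The subgroup that they span is therefore invariant under $\Mcg(\Sigma)$. Since $\Mcg(\Sigma)$ acts transitively on non-separating curves, \emph{the Lickorish curves generate $G$}.

By linearity, \eqref{eq:twist} now holds for every Lickorish curve $\alpha$ and every element $\beta\in G$. Consequently $\Mcg(\Sigma)$ acts trivially on the kernel $K$ of the surjection $p_*\varphi:G\to H_1(\Sigma)$.

Let $P\subset\Sigma$ be a pair of pants with connected complement. Its boundary curves are non-separating, and their sum $\partial P$ lies in $K$. Any two such pairs of pants differ by an orientation-preserving diffeomorphism of $\Sigma$. Hence the element $\kappa=\partial P\in K$ does not depend on $P$.

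It follows that $\gamma_i=\pm\alpha_i\pm\alpha_{i+1}\pm\kappa$ for suitable signs. So $G$ is generated by $\kappa$, the $\alpha_i$ and the $\beta_i$. As the $\alpha_i$ and $\beta_i$ form a basis of $H_1(\Sigma)$, the group $K$ is generated by $\kappa$.

Now build $\Sigma$ from $2g-2$ pairs of pants arranged in a cycle, with neighbors glued alternately along one and along two boundary circles. Each of these pairs of pants has connected complement. In the sum of their boundaries, every curve occurs once with each orientation. Thus $(2g-2)\kappa=0$.

On the other hand, $\varphi(\kappa)=-\zeta$ has order exactly $2g-2$ and generates $\ker p_*$, by \eqref{eq:gysin}. So $\varphi$ maps $K$ isomorphically onto $\ker p_*$. It also induces an isomorphism $G/K\to H_1(\Sigma)$, and is therefore bijective.
\end{proof}

\section{Computation of the cobordism groups}\label{sec:computation}

We can now assemble the three steps.

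\begin{proof}[Proof of Theorems \ref{thm:unob} and \ref{thm:emb}]
Consider the morphisms
\[
G\longrightarrow\Gemb(\Sigma)/\rho(\R)\longrightarrow H_1(S\Sigma).
\]
The first sends a curve to its class. It is well defined by Lemma \ref{lem:basic} and Proposition \ref{prop:real}, and surjective by Proposition \ref{prop:separating}. The second is induced by $\Phi$. Their composite is the isomorphism $\varphi$ of Proposition \ref{prop:G}, so both are isomorphisms. Since $\Phi(\rho(t))=(0,t)$, it follows that $\Phi:\Gemb(\Sigma)\to H_1(S\Sigma)\oplus\R$ is an isomorphism.

Let $\Cob$ be as in Theorem \ref{thm:emb}. By Proposition \ref{prop:invariance}, this isomorphism factors as
\[
\Gemb(\Sigma)\longrightarrow\Omega_{\Cob}(\Sigma)\xrightarrow{\ \Phi\ }H_1(S\Sigma)\oplus\R .
\]
The first map is surjective, so both maps are isomorphisms. By Lemma \ref{lem:quasiexact}, we may take $\Cob$ to be the class of quasi-exact cobordisms, which gives Theorem \ref{thm:unob}.
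\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Here, as in \cite{Abouzaid,RF}, the Fukaya category is $\Z/2$-graded and defined over the Novikov ring. Its objects are the non-contractible curves with the bounding spin structure, and $\DFuk(\Sigma)$ is not split-closed. Abouzaid's theorem \cite[Theorem 1.1 and the remarks after it]{Abouzaid} states that there is an isomorphism
\[
\Phi_K:K_0\DFuk(\Sigma)\longrightarrow H_1(S\Sigma)\oplus\R
\]
taking the class of each curve $\alpha$ to $\Phi(\alpha)$. By Theorem \ref{thm:unob}, the composite $\Phi_K^{-1}\circ\Phi$ is an isomorphism $\Gunob(\Sigma)\to K_0\DFuk(\Sigma)$. It sends every curve to its own class, so it is the map $\Theta$.
\end{proof}

\end{document}
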